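\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{remarks}{Remarks}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sfX}{{\sf X}}
\newcommand{\sfC}{{\sf C}}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\Den}{Den}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Closed surfaces and denominators of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ideal points of character varieties and non-integral traces both produce essential surfaces. We show that ideal points determine, up to a fixed finite set, the primes at which the holonomies of high-order orbifold Dehn fillings are non-integral. For a family of alternating pretzel knots we find the odd primes exactly. It follows that every prime divides a denominator of a trace for infinitely many hyperbolic knots in the 3-sphere.
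\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a compact orientable 3-manifold whose interior is hyperbolic of finite volume, and let $\alpha$ be a slope on one of its boundary tori. Deforming that cusp while the others stay complete traces out an irreducible curve $\sfX$ in the $\SL\C$-character variety. We call it the {\it hyperbolic curve}, and we write $I_\gamma$ for the trace of $\gamma\in\pi_1N$ as a function on $\sfX$.

There are two classical ways to pass from $\sfX$ to an essential surface. Culler and Shalen \cite{CS} start from an ideal point. Bass \cite{Ba} starts from an algebraic character with a value that is not an algebraic integer. Chesebro \cite{Ch} expressed the first method as a failure of integrality as well. When $N$ has one cusp, he proved that $\C[\sfX]$ is a finitely generated $\C[I_\alpha]$-module exactly when $\sfX$ detects neither a closed essential surface nor the slope $\alpha$.

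The comparisons of the two methods in \cite{SZ,Ch,CKT} allow arbitrary algebraic characters. This paper is about the geometric ones. Let $N(n\alpha)$ be the orbifold obtained by filling along $\alpha$ with cone angle $2\pi/n$. It is hyperbolic for large $n$, and its holonomy gives a point of $\sfX$. In the complex topology these points converge to the complete structure and stay far from every ideal point. We show that their arithmetic is nevertheless governed by the ideal points.

For a hyperbolic orbifold $O$ of finite volume, let $\Den O$ be the finite set of primes above which some trace of the holonomy is non-integral. This set does not change under finite covers, because $\tr(\gamma^m)$ is a monic integer polynomial in $\tr\gamma$. So when $\alpha$ is the meridian of a knot, $\Den N(n\alpha)$ is also the set for the $n$-fold cyclic branched cover.

The eigenvalue of $\alpha$ is a function on a double cover of $\sfX$. Up to sign, write it as $w^d$ with $d$ maximal and with $w=1$ at the complete structure. Let $\Omega$ be the finite set of values of $w$ at those ideal points where $I_\alpha$ is finite. Details are in Section \ref{sec:char}. Our main theorem is the following.

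\begin{thm}\label{thm:main}
There are finite sets of primes $V\subseteq S$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item $V\subseteq\Den N(n\alpha)$, with equality if $\Omega$ is empty.
\item A prime $p\notin S$ lies in $\Den N(n\alpha)$ if and only if $e^{\pi i/(dn)}$ is congruent to an element of $\Omega$ modulo a prime above $p$.
\end{enumerate}
Moreover, the ring generated by the functions $I_\gamma$ is a finitely generated $\Z[I_\alpha]$-module if and only if $\Omega$ and $V$ are both empty.
\end{thm}

\begin{cor}\label{cor:three}
Exactly one of the following occurs.
\begin{enumerate}
\item $\Omega$ is empty. Then $\Den N(n\alpha)$ is eventually constant.
\item $\Omega$ is a non-empty set of roots of unity. Then $\Den N(n\alpha)\subseteq S$ for all $n$ outside a set of density zero. Infinitely many primes appear as $n$ varies if and only if some element of $\Omega$ has order divisible by $2d$.
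\item Some element of $\Omega$ is not a root of unity. Then $N(n\alpha)$ has a non-integral trace for all large $n$, and the largest prime in $\Den N(n\alpha)$ tends to infinity.
\end{enumerate}
\end{cor}

For a manifold with one cusp, case (1) is the case of finite rank in \cite{Ch}. By the root of unity theorem of \cite{CCGLS}, case (3) can then arise only from an ideal point that detects a closed surface.

We apply these ideas to a link whose hyperbolic curve has an ideal point of the last kind. Let $a,b\geq3$ be odd and coprime. Let $K_n(a,b)$ be the pretzel link whose sequence of twists is $(a,a,b,b,1)$ repeated $n$ times. It is alternating, and it is a knot when $n$ is odd.

\begin{thm}\label{thm:pretzel}
For fixed $a,b$ and all sufficiently large $n$, the link $K_n(a,b)$ is hyperbolic and the following holds. An odd prime $p$ lies in $\Den(S^3-K_n(a,b))$ if and only if a primitive $n$th root of unity is congruent, modulo a prime above $p$, to one of the numbers
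\[
-\left(\frac{\cos(l\pi/b)}{\cos(j\pi/a)}\right)^{4},\qquad 0<j<a,\quad 0<l<b.
\]
\end{thm}

For $(a,b)=(3,5)$ these numbers are the roots of $z^2+7z+1$. The odd denominators of $K_n(3,5)$ are therefore the odd prime factors of the resultant of $z^2+7z+1$ with the $n$th cyclotomic polynomial.

Reid and Rouse \cite{RR} proved that infinitely many hyperbolic knots have a non-integral trace. They take cyclic covers branched over an unknotted component of a link and show that a denominator $2$ of the link persists. We borrow their covering construction. Here the denominators come from an ideal point, and they change with the degree of the cover.

\begin{cor}\label{cor:primes}
For every odd prime $p$ there are infinitely many hyperbolic alternating pretzel knots with a trace that is non-integral above $p$. Together with \cite{RR}, this shows that every prime occurs for infinitely many hyperbolic knots.
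\end{cor}

The main number theoretic input is the cyclotomic irreducibility theorem of Dvornicich and Zannier \cite{DZ,Za}. Two related ideas have appeared before. Chinburg, Reid, and Stover \cite{CRS} use special points of the hyperbolic curve to control a different invariant of fillings, the ramification of their quaternion algebras. Paoluzzi and Porti \cite{PP} exploit the fact that an elliptic element of order $p$ becomes unipotent modulo $p$.

Our results have definite limits. They concern a fixed slope with large cone order, and they do not cover manifold fillings along varying slopes. We give no explicit lower bound for $n$. We also do not settle the more basic question of whether the character variety of a small knot detects every strict boundary slope.

Finally, the criterion of \cite{Ch} is stated there over $\Z$ as well, which for one cusp would make $V$ empty whenever $\Omega$ is. The proof of \cite[Proposition 5.2]{Ch} treats the leading coefficient of a relation over $\Q$ as a unit for the valuation in hand. We could not justify that step, so we do not use this case.

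\section{Algebraic geometry}

Regard $\Qb$ as a subfield of $\C$. A {\it place above $p$} is an absolute value $|\cdot|_v$ on $\Qb$ that extends the $p$-adic one. Two numbers are congruent modulo a prime above $p$ if their difference has absolute value less than $1$ at some such place.

In this section $\sfC$ is an irreducible smooth projective curve over $\Qb$. Call $w\in\Qb(\sfC)$ {\it primitive} if it is not an $e$th power in $\Qb(\sfC)$ for any $e\geq2$. By Kummer theory, this says that the cover of $\mathbb{G}_m$ given by $w$ stays irreducible when pulled back along every map $z\mapsto z^e$. That is condition (PB) of \cite{Za}, and so we have the following.

\begin{thm}[Dvornicich--Zannier; see {\cite[\S2]{Za}}]\label{thm:DZ}
Let $\sfC$ and a primitive function $w$ be defined over a number field $k$. For all but finitely many roots of unity $\zeta$, the fiber $w^{-1}(\zeta)$ is a single orbit of $\Gal(\Qb/k(\zeta))$.
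\end{thm}

We also need a finiteness theorem for roots of unity.

\begin{thm}[Baker--Ih--Rumely \cite{BIR}]\label{thm:BIR}
Suppose that $\omega\in\Qb^\times$ is not a root of unity. Let $S'$ be a finite set of primes such that $\omega$ is a unit at every place not above $S'$. Then only finitely many roots of unity $\zeta$ satisfy $|\zeta-\omega|_v=1$ at every place $v$ not above $S'$.
\end{thm}

Fix $y_1,\dots,y_r\in\Qb(\sfC)$. If $x\in\sfC(\Qb)$ is not a pole of any $y_j$, let $\Den(x)$ be the set of primes $p$ such that $|y_j(x)|_v>1$ for some $j$ and some place $v$ above $p$.

\begin{prop}\label{prop:curve}
Let $w$ be primitive. Let $\Omega$ be the set of values other than $0$ and $\infty$ that $w$ takes at poles of the $y_j$. There are finite sets of primes $V\subseteq S$ with the following properties, for all but finitely many points $x$ at which $\zeta=w(x)$ is a root of unity.
\begin{enumerate}
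\item $V\subseteq\Den(x)$, with equality if $\Omega$ is empty.
\item A prime $p\notin S$ lies in $\Den(x)$ if and only if $|\zeta-\omega|_v<1$ for some $\omega\in\Omega$ and some place $v$ above $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal{A}\subset\Qb(w)$ be the finite set of non-zero coefficients of the characteristic polynomials of the $y_j$ over $\Qb(w)$. A function is regular on a fiber $w^{-1}(c)$ exactly when its characteristic polynomial has coefficients regular at $c$. Hence $\Omega$ is the set of poles in $\Qb^\times$ of members of $\mathcal{A}$.

For $c\in\Qb^\times-\Omega$, the characteristic polynomial of $y_j$ specializes to a monic polynomial whose roots are the values of $y_j$ on $w^{-1}(c)$. These roots are all integral at $v$ exactly when the coefficients are.

Choose a number field over which $\sfC$, $w$, and the $y_j$ are defined. Discard the finitely many $\zeta$ that lie in $\Omega$ or are exceptional for Theorem \ref{thm:DZ}. Conjugate points have the same set $\Den$, so $\Den$ is constant on $w^{-1}(\zeta)$. Therefore
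\begin{equation}\label{eq:test}
p\in\Den(x)\iff |A(\zeta)|_v>1\ \text{ for some $A\in\mathcal{A}$ and some $v$ above $p$.}
\end{equation}

Factor each $A\in\mathcal{A}$ as $\kappa w^e\prod_\beta(w-\beta)^{m_\beta}$, with the $\beta$ distinct and non-zero. Let $S$ be the set of primes lying below a place at which some $\kappa$, some $\beta$, or some difference of two distinct $\beta$'s is not a unit. If $v$ is not above $S$, then
\[
|A(\zeta)|_v=\prod_\beta|\zeta-\beta|_v^{m_\beta},
\]
and at most one factor differs from $1$. The product exceeds $1$ exactly when $\zeta$ is congruent to a pole of $A$. With (\ref{eq:test}), this proves (2).

Put $\|A\|_v=|\kappa|_v\prod_\beta\max(1,|\beta|_v)^{m_\beta}$. Let $V\subseteq S$ be the set of primes below a place where some $\|A\|_v$ exceeds $1$.

Fix a place $v$ above a prime $p$. For a root of unity $\zeta\neq1$, the number $|1-\zeta|_v$ equals $p^{-1/\varphi(p^k)}$ if $\zeta$ has order $p^k$, and equals $1$ otherwise. So a closed disk of radius less than $1$ contains only finitely many roots of unity. It follows that $|A(\zeta)|_v\to\|A\|_v$ as $\zeta$ runs through distinct roots of unity. Applying this to one pair $(A,v)$ for each $p\in V$ gives $V\subseteq\Den(x)$, with finitely many exceptions.

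If $\Omega$ is empty, then every $m_\beta$ is non-negative. In that case $|A(\zeta)|_v\leq\|A\|_v$ at every place, and $\Den(x)\subseteq V$.
\end{proof}

\section{Character varieties, ideal points, and orbifold fillings}\label{sec:char}

Let $\chi_0$ be the character of a lift to $\SL\C$ of the holonomy of $N$. Choose a slope on every boundary torus, one of them being $\alpha$. We use Thurston's hyperbolic Dehn filling theorem in the following form; see \cite[Chapter 5]{Th} and \cite[Appendix B]{BP}.

The character variety is smooth at $\chi_0$, and the traces of the chosen slopes are local coordinates. Holding all of them fixed except $I_\alpha$ gives a smooth germ of a curve. Put $\epsilon=\chi_0(\alpha)/2=\pm1$. For large $n$, the point $\chi_n$ of this germ with $I_\alpha=2\epsilon\cos(\pi/n)$ is a lift of the holonomy of a hyperbolic structure on $N(n\alpha)$.

The hyperbolic curve $\sfX$ is the Zariski closure of the germ. It is a component of an algebraic set defined over $\Q$, so it is defined over $\Qb$. The ring generated by all the $I_\gamma$ is generated over $\Z$ by finitely many of them \cite{CS}. Call these $y_1,\dots,y_r$.

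Adjoin to $\Qb(\sfX)$ a solution $\lambda$ of $\lambda+\lambda^{-1}=\epsilon I_\alpha$, and let $\sfC$ be the smooth projective curve with this function field. Since $\epsilon I_\alpha-2$ has a simple zero at $\chi_0$, there is a single point $x_0\in\sfC$ above $\chi_0$. The function $\lambda-1$ is a local coordinate there. The {\it ideal points} of $\sfC$ are the poles of the $y_j$.

\begin{dfn}
Let $d$ be the largest integer for which $\lambda$ is a $d$th power in $\Qb(\sfC)$. Let $w$ be the $d$th root of $\lambda$ with $w(x_0)=1$. The set $\Omega$ consists of the values of $w$ at those ideal points where $I_\alpha$ is finite.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $w$ is primitive, and it is finite and non-zero exactly where $I_\alpha$ is finite. So $\Omega$ is the set in Proposition \ref{prop:curve}. Let $x_n$ be the point near $x_0$ with $\lambda(x_n)=e^{\pi i/n}$. It lies above $\chi_n$, and $w(x_n)=e^{\pi i/(dn)}$ by continuity. Since $\Den(x_n)=\Den N(n\alpha)$, the proposition gives (1) and (2).

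Suppose that $\Omega$ and $V$ are empty. Then every $A\in\mathcal{A}$ is a Laurent polynomial in $w$, and by Gauss's lemma its coefficients are algebraic integers. Both $w$ and $w^{-1}$ are integral over $\Z[I_\alpha]$, and hence so is every $y_j$. The ring they generate is then a finitely generated $\Z[I_\alpha]$-module.

Conversely, suppose that every $y_j$ is integral over $\Z[I_\alpha]$. Then no $y_j$ has a pole where $I_\alpha$ is finite, so $\Omega$ is empty. All values of $\chi_n$ are algebraic integers, so $V$ is empty by (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Case (1) is part of Theorem \ref{thm:main}. For case (3), apply Theorem \ref{thm:BIR} to an arbitrarily large finite set $S'\supseteq S$.

In case (2), let $\omega=e^{2\pi ij/m}\in\Omega$ have order $m$, and put $\zeta=e^{\pi i/(dn)}$. These are congruent modulo a prime above $p$ exactly when the order of $\zeta/\omega$ is a power of $p$. Then $2dn$ divides $mp^k$ for some $k$, and such $n$ have density zero. If also $p\nmid2d$, then $2d\mid m$.

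Conversely, suppose that $2d\mid m$. By Dirichlet's theorem there are infinitely many primes $p$ with $jp\equiv1\pmod m$. For $n=mp/(2d)$ the quotient $\zeta/\omega$ has order $p$. So $p\in\Den N(n\alpha)$ once $p$ is large.
\end{proof}

\section{Pretzel knots}

Fix odd coprime integers $a,b\geq3$. Write
\[
(a_1,\dots,a_5)=(a,a,b,b,1),\qquad a_j=2k_j+1,
\]
and put $K_n=K_n(a,b)$. Arrange the columns of $K_1$ around an unknotted axis $J$. Let $N$ be the exterior of $K_1\cup J$, and let $\mu$ be a meridian of $J$. The quotient of $S^3-K_n$ by its rotation of order $n$ is the interior of $N(n\mu)$.

The axis bounds a disk that meets $K_1$ twice between any two consecutive columns. Let $x_j$ and $y_j$ now denote the meridians of the upper and lower strands just before the $j$th column, and let $h$ be the longitude of $J$. Passing to the mirror image does not affect $\Den$. So we may take $\pi_1N$ to be generated by $h$, $\mu$, and the $x_j,y_j$ for $1\leq j\leq6$, with the Wirtinger relations
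\begin{equation}\label{eq:rel}
x_jy_j=h,\qquad y_j=c_j^{k_j}x_{j+1}c_j^{-k_j}\ \ (j\leq5),\qquad x_6=\mu x_1\mu^{-1},\qquad \mu h=h\mu .
\end{equation}
Here $c_j=x_{j+1}^{-1}x_j$ is the loop around the $j$th column.

\subsection{The hyperbolic curve}

\begin{lemma}\label{lem:belt}
$N$ is hyperbolic. The lift $\chi_0$ of its holonomy with $\chi_0(x_j)=2$ satisfies
\[
\chi_0(h)=-2,\qquad \chi_0(x_1x_2)=\chi_0(x_2x_3),\qquad \chi_0(x_3x_4)=\chi_0(x_4x_5).
\]
\end{lemma}

\begin{proof}
We use the belted sum construction of Adams \cite{Ad}. Closing up a single column of $a$ crossings around the axis gives a two-bridge link of determinant $4a$ and linking number $2$. It is not a torus link, since the $(2,4a)$ torus link has linking number $2a$. Hence it is hyperbolic \cite{Me}.

The twice-punctured disk bounded by the axis is isotopic to a totally geodesic surface \cite{Ad}. Cutting along it gives a hyperbolic manifold $Q_a$ bounded by two geodesic thrice-punctured spheres. Define $Q_b$ in the same way.

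The interior of $N$ is a cyclic union of $Q_a,Q_a,Q_b,Q_b$. The column with one crossing is a product and only changes a gluing map. Each gluing map is isotopic to an isometry. The resulting structure is complete because the holonomy of each cusp contains a parabolic element.

The two copies of $Q_a$ are identified by an orientation-preserving isometry taking $(x_1,x_2)$ to $(x_2,x_3)$, and similarly for $Q_b$. This gives the two equalities of traces. Finally, $x_1$ and $y_1$ are non-commuting elements of trace $2$ with parabolic product, so that product has trace $-2$.
\end{proof}

Diagonalizing $h$ is a familiar way to compute representations of pretzel groups; compare \cite{Chen}. We describe unipotent elements by vectors, as in \cite{JK}. Let $\langle\cdot,\cdot\rangle$ be the determinant form on $\C^2$, and put $T_u(z)=z+\langle z,u\rangle u$. Every non-trivial unipotent element of $\SL\C$ is $T_u$ for a vector $u$ that is unique up to sign. We have $\tr(T_uT_{u'})=2-\langle u,u'\rangle^2$.

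Define the Fibonacci polynomials by $F_0=0$, $F_1=1$, and $F_{m+1}=sF_m+F_{m-1}$. The polynomial $F_m(s)$ is monic, with simple roots $2i\cos(j\pi/m)$ for $0<j<m$. When $m$ is odd, $F_m$ is even with $F_m(0)=1$, the polynomial $F_{m-1}$ is odd, and Cassini's identity reads
\begin{equation}\label{eq:cassini}
F_m^2=1+sF_mF_{m-1}+F_{m-1}^2 .
\end{equation}
Write $f=\xi+\xi^{-1}$ and $g=\xi-\xi^{-1}$. If $m$ is odd and $sF_m(s)=f\neq0$, then (\ref{eq:cassini}) allows us to define
\begin{equation}\label{eq:theta}
\theta_m(s)=\frac{\xi^{-1}+F_{m-1}(s)}{F_m(s)}=\frac{F_m(s)}{\xi+F_{m-1}(s)} .
\end{equation}
In particular $\theta_1=\xi^{-1}$.

\begin{lemma}\label{lem:rep}
Let $\rho\colon\pi_1N\to\SL\C$ send each $x_j$ to a non-trivial unipotent element. Suppose that $\tr\rho(h)=2-f^2$ and $fg\neq0$. After conjugation,
\[
\rho(h)=\diag(-\xi^2,-\xi^{-2}),\qquad \rho(x_j)=T_{u_j},\qquad u_1=(1,f/g).
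\]
The signs of the $u_j$ can be chosen so that $s_j=\langle u_j,u_{j+1}\rangle$ satisfies $s_jF_{a_j}(s_j)=f$ and
\[
u_{j+1}=\diag\big(\theta_{a_j}(s_j),\,\theta_{a_j}(s_j)^{-1}\big)\,u_j .
\]
Moreover $\rho(\mu)=\pm\diag(\Theta,\Theta^{-1})$, where $\Theta=\prod_{j=1}^5\theta_{a_j}(s_j)$.
\end{lemma}

\begin{proof}
The eigenvalues $-\xi^{\pm2}$ of $\rho(h)$ are distinct, so we may diagonalize it. Given $u_j$, write $\rho(y_j)=T_{u_j'}$, with the sign chosen so that $\langle u_j,u_j'\rangle=f$. The relation $h=x_jy_j$ gives $\rho(h)u_j=(1-f^2)u_j+fu_j'$. Hence
\begin{equation}\label{eq:uprime}
u_j'=f^{-1}\big(\rho(h)+f^2-1\big)u_j=\diag(\xi^{-1},\xi)\,u_j .
\end{equation}
Pairing with $u_j$ shows that the product of the coordinates of $u_j$ is $f/g$. A diagonal conjugation then normalizes $u_1$.

By (\ref{eq:rel}) we may take $u_{j+1}=\rho(c_j)^{-k_j}u_j'$. The matrix $\rho(c_j)=T_{u_{j+1}}^{-1}T_{u_j}$ acts by
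\[
u_j\mapsto u_j-s_ju_{j+1},\qquad u_{j+1}\mapsto(1+s_j^2)u_{j+1}-s_ju_j .
\]
Induction on the exponent gives
\begin{equation}\label{eq:step}
u_j'=F_{a_j}(s_j)\,u_{j+1}-F_{a_j-1}(s_j)\,u_j .
\end{equation}
Pairing with $u_j$ yields $s_jF_{a_j}(s_j)=f$. Solving for $u_{j+1}$ and using (\ref{eq:uprime}) yields the recursion. Finally, $\rho(\mu)$ commutes with $\rho(h)$ and sends $u_1$ to $\pm u_6$.
\end{proof}

Consider the ring
\[
R=\Z[\xi^{\pm1},s,t]\big/\big(sF_a(s)-f,\ tF_b(t)-f\big),
\]
which is free of rank $ab$ over $\Z[\xi^{\pm1}]$. From now on,
\[
\theta_a=\theta_a(s),\qquad\theta_b=\theta_b(t),\qquad\Theta=\theta_a^2\theta_b^2\,\xi^{-1}.
\]

\begin{lemma}\label{lem:geom}
For large $n$, the holonomy of $N(n\mu)$ is given by Lemma \ref{lem:rep} with $s_1=s_2$ and $s_3=s_4$. It therefore defines a point $P_n=(\xi,s_1,s_3)$ of $\operatorname{Spec}R$, at which $\Theta^2$ is a primitive $n$th root of unity and
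\begin{equation}\label{eq:trace}
\tr\rho(x_1x_3)=2-(f/g)^2\big(\theta_a^2-\theta_a^{-2}\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For large $n$ the holonomy is close to the complete one. So the $\rho(x_j)$ are non-trivial unipotents and $\rho(h)\neq\pm I$. As $\rho(h)$ commutes with the elliptic element $\rho(\mu)$, its trace is not $\pm2$. Thus $fg\neq0$, and we may choose $f$ so that $f\to2$ as $n\to\infty$.

We have $s_j^2=2-\tr\rho(x_jx_{j+1})$ and $s_j=f/F_{a_j}(s_j)$, where $F_{a_j}$ is even. By Lemma \ref{lem:belt}, both $s_1$ and $s_2$ converge to the same root of $sF_a(s)=2$.

This root is simple. Indeed, the roots of the odd real polynomial $sF_a(s)$ lie on the imaginary axis, and hence so do its critical points and critical values. Since $s_1F_a(s_1)=s_2F_a(s_2)$, we get $s_1=s_2$ for large $n$. In the same way $s_3=s_4$. Formula (\ref{eq:trace}) is $2-\langle u_1,u_3\rangle^2$.
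\end{proof}

\subsection{Valuations}

\begin{lemma}\label{lem:size}
Let $(\xi,s,t)$ be a point of $\operatorname{Spec}R$ with $f\neq0$, over a field with a non-archimedean absolute value for which $|2|=1$.
\begin{enumerate}
\item If $|\xi|\neq1$, then $|\theta_a|=|\xi|^{-1/a}$ and $|\Theta|=|\xi|^{-1-2/a-2/b}$.
\item If $|\xi|=1$, then $|s|\leq1$. If also $|F_a(s)|=1$, then $|\theta_a|=1$.
\item If $|\xi|=1$ and $|F_a(s)|<1$, then $|s|=|g|=1$ and $|f|<1$. Exactly one of $\xi+F_{a-1}(s)$ and $\xi^{-1}+F_{a-1}(s)$ is a unit. Accordingly $|\theta_a|=|f|$ or $|\theta_a|=|f|^{-1}$.
\end{enumerate}
The same statements hold for $b$ and $t$.
\end{lemma}

\begin{proof}
If $|\xi|\neq1$, then $|s|^a=|f|=\max(|\xi|,|\xi|^{-1})$. Also $|F_a(s)|=|s|^{a-1}$ and $|F_{a-1}(s)|=|s|^{a-2}$. Now (\ref{eq:theta}) gives (1).

If $|\xi|=1$, then $s$ satisfies a monic equation with integral coefficients. When $F_a(s)$ is a unit, (\ref{eq:theta}) shows that $\theta_a$ and $\theta_a^{-1}$ are both integral. This gives (2).

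In (3), the equality $F_a(0)=1$ forces $|s|=1$. So $|f|=|F_a(s)|<1$, and $g^2=f^2-4$ is a unit. The two numbers $\xi^{\pm1}+F_{a-1}(s)$ have product $F_a(s)^2$ and difference $g$. Hence exactly one is a unit.
\end{proof}

\begin{lemma}\label{lem:prim}
The curve defined by $R$ over $\Qb$ is irreducible, and $\Theta$ is a primitive function on it.
\end{lemma}

\begin{proof}
Normalize a valuation above $\xi=\infty$ so that $\xi^{-1}$ has value $1$. By Lemma \ref{lem:size}(1), its value group contains $1/a$ and $1/b$. Since $a$ and $b$ are coprime, its ramification index is at least $ab$, the full degree of $\xi$. So the curve is irreducible, and $\Theta$ vanishes at this point to the odd order $ab+2a+2b$.

At a root of $F_a$, identity (\ref{eq:cassini}) gives $F_{a-1}^2=-1$. Since $F_{a-1}$ is odd, there is a point with
\[
\xi=i,\qquad F_a(s)=0,\qquad F_{a-1}(s)=i,\qquad t=0 .
\]
The roots of $sF_a(s)$ and $tF_b(t)$ are simple, so $f$ is a local coordinate at this point. There $\theta_a=f/\big(s(\xi+F_{a-1}(s))\big)$ has a simple zero and $\theta_b$ is a unit. Thus $\Theta$ vanishes to order $2$. A function with zeros of coprime orders is primitive.
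\end{proof}

We will use one more formula. Since $F_a(s)/F_b(t)=t/s$, we have
\begin{equation}\label{eq:hole}
\theta_a\theta_b=\frac ts\cdot\frac{\xi^{-1}+F_{b-1}(t)}{\xi+F_{a-1}(s)} .
\end{equation}
Consider a point, in any characteristic other than $2$, at which
\begin{equation}\label{eq:point}
\xi^2=-1,\qquad F_a(s)=F_b(t)=0,\qquad F_{a-1}(s)=\xi,\qquad F_{b-1}(t)=-\xi .
\end{equation}
The right side of (\ref{eq:hole}) is regular there and equals $-t/s$. So $\Theta$ is regular there, with
\begin{equation}\label{eq:value}
\Theta=(t/s)^2\xi^{-1},\qquad\Theta^2=-(t/s)^4 .
\end{equation}

\subsection{Denominators}

\begin{proof}[Proof of Theorem \ref{thm:pretzel}]
For large $n$ the orbifold $N(n\mu)$ is hyperbolic. So is its cover $S^3-K_n$, and they have the same set $\Den$. The point $P_n$ is algebraic because $\Theta$ is non-constant. The numbers in the theorem are the values $-(t_0/s_0)^4$ with $F_a(s_0)=F_b(t_0)=0$.

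\smallskip
\noindent{\it The congruence is necessary.}
Let $v$ be a place above an odd prime $p$, and evaluate everything at $P_n$. Since $\Theta$ is a root of unity, Lemma \ref{lem:size}(1) gives $|\xi|_v=1$.

We first show that all traces are integral at $v$ if $\theta_a$ and $\theta_b$ are units. When $g$ is a unit, the matrices in Lemma \ref{lem:rep} have integral entries. When $g$ is not a unit, $f$ is a unit, and so is every $F_{a_j}(s_j)$. The form $\langle\cdot,\cdot\rangle$ is then unimodular on the lattice spanned by $u_1$ and $u_1'$, and $\rho(h)$ preserves this lattice. By (\ref{eq:uprime}) and (\ref{eq:step}), the lattice contains every $u_j$ and $u_j'$. It is therefore preserved by every $\rho(x_j)$. It is also preserved by $\rho(\mu)$, which sends $u_1,u_1'$ to $\pm u_6,\pm u_6'$. In both cases all traces are integral.

Now suppose that some trace is not integral at $v$. Since $|\theta_a\theta_b|_v=1$, neither factor is a unit. So Lemma \ref{lem:size}(3) applies to both, with opposite exponents. If $|\theta_a|_v<1$, the reduction of $P_n$ satisfies (\ref{eq:point}). Then $s$ and $t$ are congruent to roots $s_0$ and $t_0$ of $F_a$ and $F_b$, and (\ref{eq:value}) gives $\Theta^2\equiv-(t_0/s_0)^4$. If $|\theta_a|_v>1$, exchanging $(a,s)$ with $(b,t)$ gives $\Theta^{-2}\equiv-(t_0/s_0)^4$. Both $\Theta^2$ and $\Theta^{-2}$ are primitive $n$th roots of unity.

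\smallskip
\noindent{\it The congruence is sufficient.}
Let $\zeta$ be a primitive $n$th root of unity with $\zeta\equiv-(t_0/s_0)^4$ at a place $v$ above an odd prime $p$. Choose $\sigma\in\Gal(\Qb/\Q)$ so that $\eta=\Theta(\sigma P_n)$ satisfies $\eta^2=\zeta$. Choose $\xi_0=\pm i$ with $\eta\equiv(t_0/s_0)^2\xi_0^{-1}$. After changing the signs of $s_0$ and $t_0$ if necessary, $(\xi_0,s_0,t_0)$ satisfies (\ref{eq:point}).

We look for a point $P$ with $\Theta(P)=\eta$ and with the same reduction as $(\xi_0,s_0,t_0)$. Let $\mathcal{O}$ be the valuation ring of $v$ in a number field containing $\eta,\xi_0,s_0,t_0$. Let $R'$ be obtained from $R\otimes\mathcal{O}$ by inverting $s(\xi+F_{a-1}(s))$, so that (\ref{eq:hole}) defines $\Theta$ as an element of $R'$.

The reduction of $(\xi_0,s_0,t_0)$ gives a maximal ideal $\mathfrak{n}$ of $R'$ containing $\Theta-\eta$. It has height $2$, because $R\otimes\mathcal{O}$ is finite and flat over $\mathcal{O}[\xi^{\pm1}]$. By Krull's principal ideal theorem, there is a prime $\mathfrak{q}\subsetneq\mathfrak{n}$ containing $\Theta-\eta$.

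The image of $\xi$ in the fraction field of $R'/\mathfrak{q}$ is algebraic over the prime field. Otherwise that field would have an absolute value, trivial on algebraic elements, with $|\xi|>1$. Lemma \ref{lem:size}(1) would then give $|\Theta|<1$, contradicting $\Theta=\eta$.

If $R'/\mathfrak{q}$ had characteristic $p$, it would thus be a finite field, which is impossible since $\mathfrak{q}$ is not maximal. So $\mathfrak{q}$ gives an algebraic point $P$ in characteristic zero with $\Theta(P)=\eta$. A valuation ring dominating $(R'/\mathfrak{q})_{\mathfrak{n}}$ gives a place $v'$ above $p$ at which the reduction of $P$ satisfies (\ref{eq:point}).

Only finitely many points of the curve are singular or have $f=0$. For large $n$, independently of $p$, the fiber $\Theta^{-1}(\eta)$ avoids them. Lemma \ref{lem:size}(3) now gives $|\theta_a(P)|_{v'}=|f(P)|_{v'}<1$ and $|g(P)|_{v'}=1$. The right side of (\ref{eq:trace}) therefore has absolute value $|f(P)|_{v'}^{-2}>1$ at $P$.

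By Lemma \ref{lem:prim} and Theorem \ref{thm:DZ}, for large $n$ the fiber $\Theta^{-1}(\eta)$ is a single Galois orbit. So $P$ is conjugate to $\sigma P_n$, and hence to $P_n$. The function (\ref{eq:trace}) is defined over $\Q$. It follows that the trace of $x_1x_3$ under the holonomy is non-integral at some place above $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
Let $p$ be an odd prime, and let $e$ be the largest divisor of $p^2-1$ with no prime factor other than $2$ and $3$. Put $q=p^{2k}$ with $\gcd(k,6)=1$. Then $(q-1)/e$ is coprime to $6$, so every $e$th power in $\F_q^\times$ has order coprime to $6$.

Choose $\omega\in\F_{p^2}$ of order $8$. The curve
\[
\tau^e+\tau^{-e}=\omega\,z^e
\]
is geometrically irreducible, because $p\nmid2e$ and so the left side has simple zeros. By the Weil bound, for large $k$ it has a point over $\F_q$ with $\tau z\neq0$ and $\tau^e\neq1$.

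Put $r=\tau^e$, and let $b$ be its order. Then $b\geq5$ and $b$ is coprime to $6p$. The element
\[
-(r+r^{-1})^4=z^{4e}
\]
has odd order $n_0$.

Take $a=3$, so that $\cos(j\pi/a)=\pm\frac12$. At a suitable place above $p$, the number $e^{2\pi i/b}$ reduces to $r$. The number $-\big(2\cos(2\pi/b)\big)^4$ from Theorem \ref{thm:pretzel} then reduces to an element of order $n_0$. Such an element is the reduction of a primitive $n$th root of unity for every $n=n_0p^m$.

These $n$ are odd. So for all large $m$, the link $K_n(3,b)$ is a hyperbolic knot with a trace that is non-integral above $p$. The knots are distinct for infinitely many $m$, because their volumes $n\cdot\mathrm{vol}\,N(n\mu)$ tend to infinity.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The formulas of Lemma \ref{lem:rep} map the curve of $R$ dominantly to the hyperbolic curve of $N$, since they do so at infinitely many points $P_n$. At a complex point satisfying (\ref{eq:point}), the trace (\ref{eq:trace}) has a pole and all peripheral traces are finite. This is an ideal point that detects a closed essential surface. For $(a,b)=(3,5)$, the limiting eigenvalue of $\mu$ is not a root of unity by (\ref{eq:value}). So case (3) of Corollary \ref{cor:three} occurs.

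\item Reordering the twists as $(a,b,a,b,1)$ changes $K_n$ by mutations and leaves $R$ and $\Theta$ unchanged. When $\theta_a$ is not a unit, the first coordinates of the $u_j$ now take only two absolute values, with ratio $|f|$. A diagonal conjugation then makes all the $u_j$ integral. So for large $n$ these mutants have no odd denominators. Chesebro and DeBlois \cite{CD} showed earlier that mutation can change the integrality of traces.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Ad} C. Adams, {\it Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 287 (1985).

\bibitem{BIR} M. Baker, S.-I. Ih, and R. Rumely, {\it A finiteness property of torsion points}, Algebra Number Theory 2 (2008).

\bibitem{Ba} H. Bass, {\it Finitely generated subgroups of $\mathrm{GL}_2$}, in The Smith Conjecture, Academic Press, 1984.

\bibitem{BP} M. Boileau and J. Porti, {\it Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

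\bibitem{CKT} A. Casella, C. Katerba, and S. Tillmann, {\it Ideal points of character varieties, algebraic non-integral representations, and undetected closed essential surfaces in 3-manifolds}, arXiv:1808.02535.

\bibitem{Chen} H. Chen, {\it Character varieties of odd classical pretzel knots}, Internat. J. Math. 29 (2018).

\bibitem{Ch} E. Chesebro, {\it Closed surfaces and character varieties}, Algebr. Geom. Topol. 13 (2013).

\bibitem{CD} E. Chesebro and J. DeBlois, {\it Algebraic invariants, mutation, and commensurability of link complements}, Pacific J. Math. 267 (2014).

\bibitem{CRS} T. Chinburg, A. W. Reid, and M. Stover, {\it Azumaya algebras and canonical components}, Int. Math. Res. Not. (2022).

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long, and P. B. Shalen, {\it Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994).

\bibitem{CS} M. Culler and P. B. Shalen, {\it Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983).

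\bibitem{DZ} R. Dvornicich and U. Zannier, {\it Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. 139 (2007).

\bibitem{JK} K. Jo and H. Kim, {\it Symplectic quandles and parabolic representations of 2-bridge knots and links}, Internat. J. Math. 31 (2020).

\bibitem{Me} W. Menasco, {\it Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984).

\bibitem{PP} L. Paoluzzi and J. Porti, {\it Invariant character varieties of hyperbolic knots with symmetries}, arXiv:1505.01055.

\bibitem{RR} A. W. Reid and N. Rouse, {\it Infinitely many knots with non-integral trace}, arXiv:2009.01481.

\bibitem{SZ} S. Schanuel and X. Zhang, {\it Detection of essential surfaces in 3-manifolds with $\mathrm{SL}_2$-trees}, Math. Ann. 320 (2001).

\bibitem{Th} W. P. Thurston, {\it The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

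\bibitem{Za} U. Zannier, {\it Hilbert irreducibility above algebraic groups}, Duke Math. J. 153 (2010); arXiv:1001.3079.

\end{thebibliography}

\end{document}
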